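\documentclass{amsart}
\usepackage{amssymb,amsmath,array}

\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rec}{rec}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\ep}{\epsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\V}[3]{\mbox{$[#1]=#2\;{\scriptstyle(#3)}$}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Fermat's equation and modular symbols of level two]{Fermat's equation over quadratic imaginary fields of class number one via modular symbols of level two}
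\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a quadratic imaginary field of class number one in which $2$ is inert. Assuming Serre's modularity conjecture over $K$, \c Turca\c s proved that $a^p+b^p+c^p=0$ has no solution in non-zero coprime integers of $K$ with $2\mid abc$ and $p\ge19$ prime. His proof rests on machine computations of torsion homology and of Bianchi newforms at level $16$. We prove the same theorem at level $2$, without lifting to characteristic zero and without a computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with ring of integers $\cO_K$ and let $p$ be a prime. We study the equation
\begin{equation}\label{fermat}
a^p+b^p+c^p=0,\qquad a,b,c\in\cO_K.
\end{equation}
The strategy behind Wiles's theorem was adapted to real quadratic fields by Jarvis and Meekin \cite{JM} and by Freitas and Siksek \cite{FS}. Over fields with complex places, \c Seng\"un and Siksek \cite{SS} obtained conditional results for large $p$. Explicit ranges of exponents were reached by \c Turca\c s, first for $\Q(i)$, $\Q(\sqrt{-2})$ and $\Q(\sqrt{-7})$ in \cite{T18}, and then for the other imaginary quadratic fields of class number one.

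\begin{theorem}[{\cite[Theorem 1.3]{T20}}]\label{main}
Let $K=\Q(\sqrt{-d})$ with $d\in\{3,11,19,43,67,163\}$, and assume Conjecture \ref{serre} for $K$. If $p\ge19$ is prime, then \eqref{fermat} has no solution in non-zero coprime $a,b,c$ with $2\mid abc$.
\end{theorem}

The proof in \cite{T20}, the only one known to us, works with $\Gamma_0(16)$, a subgroup of index $320$ in $\GL_2(\cO_K)$. One program produces presentations of the Bianchi groups. A second finds the torsion in $\Gamma_0(16)^{\mathrm{ab}}$, so that the mod $p$ eigenform can be lifted to characteristic zero. A third computes the newforms of level dividing $16$ and their eigenvalues at all primes of norm below $50$. Later work on related equations, such as \cite{Ca,KNO}, keeps this scheme.

Here all three computations and the lifting step are removed. There are two ideas.
\begin{enumerate}
\item The Frey curve has a quadratic twist with multiplicative reduction at $2$, and a twist is invisible on $\SL_2$. So the eigenform lives on a subgroup of index $5$ in $\SL_2(\cO_K)$.
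\item A modular symbol for that subgroup is determined by its values at a few cusps with rational denominator. These values obey a reciprocity law involving only rational integers (Lemma \ref{recip}), and it can be solved for all $p$ at once.
\end{enumerate}
For $d=3,11$ the symbol vanishes immediately. For $d=19,43,67,163$ we arrive at integer matrices of size $1,2,3,7$. The arithmetic was done by hand, and its steps are recorded in the tables. We also shorten the irreducibility proof of \cite{T20} to one paragraph.

There is a price. Untwisting a torsion class requires Scholze's work on Galois representations \cite{Sch}, which is unconditional but deep, and which \cite{T20} does not use. It enters only through Theorem \ref{lg}. No lemma or computation of \cite{T18,T20} is used.

Modular symbols are due to Birch and Manin \cite{Ma}. Over these fields they were developed by Cremona and Whitley \cite{Cr,CW}, and the link between twisting and the sign under $\mat{-1}001$ goes back to \cite{Cr}. The descent in Lemma \ref{gen} is a form of the covering argument of Bianchi and Swan \cite{Sw}. The restriction \eqref{traces} on traces is the one used in \cite{FS,T20}.

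\section{Serre's modularity conjecture}

From now on $K$ is one of the six fields above and $G_K$ is its absolute Galois group. For an ideal $\cN$, let $\Gamma_0(\cN)\subseteq\GL_2(\cO_K)$ consist of the matrices with lower left entry in $\cN$, and let $Y_0(\cN)$ be the quotient of hyperbolic $3$-space by this group. Our hypothesis is exactly \cite[Conjecture 2.2]{T20}.

\begin{conjecture}\label{serre}
Let $p>3$, let $E/K$ be an elliptic curve, and let $\rhobar$ be the representation of $G_K$ on $E[p]$, with Serre conductor $\cN$. If $\rhobar$ is absolutely irreducible and finite flat at all primes above $p$, then some non-zero class in $H^1(Y_0(\cN),\overline\F_p)$ has $T_\pi$-eigenvalue $\Tr\rhobar(\Frob_\pi)$ for every prime $\pi\nmid p\cN$.
\end{conjecture}

Fix an absolutely irreducible $\rhobar$ as above and a split prime $\lambda\nmid2p$ of $K$, of norm $l$. For $N=1,2$ let $H(N)$ be the direct limit of $H^1_c(\,\cdot\,,\overline\F_p)$ over the adelic locally symmetric spaces for $\GL_2$ over $K$ with level $\Gamma_0(N)$ at $2$, arbitrary level at $\lambda$, and maximal level elsewhere. It is an admissible representation of $\GL_2(K_\lambda)$. Let $H(N)[\rhobar]$ be the subspace on which the centre acts trivially and $T_\pi=\Tr\rhobar(\Frob_\pi)$ for all $\pi\nmid2p\lambda$. This subspace is the same for $H^1$ as for $H^1_c$, because boundary cohomology is Eisenstein \cite[Theorem 4.2]{NT}.

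Vign\'eras \cite{V01} attaches to each irreducible smooth $\overline\F_p$-representation $\Pi$ of $\GL_n(\Q_l)$ a semisimple Weil group representation $\rec(\Pi)$. It determines the supercuspidal support of $\Pi$, and it is compatible with twisting, parabolic induction and reduction mod $p$. For $n=2$ we normalise it so that an unramified $\Pi$ with trivial central character has Frobenius polynomial $X^2-T_\lambda X+l$.

\begin{theorem}\label{lg}
\textup{(i)} If $H(1)[\rhobar]\ne0$, then $\rhobar$ is unramified at $2$.

\textup{(ii)} If $\Pi\subseteq H(2)[\rhobar]$ is irreducible, then $\rec(\Pi)$ is the semisimplified restriction of $\rhobar$ to the Weil group at $\lambda$.
\end{theorem}

Part (i) is \cite[Corollary 5.4.3]{Sch}. Part (ii) is local--global compatibility for torsion classes, and we claim no novelty for it: general theorems of this kind are \cite[Theorem 3.1.1]{ACC} and \cite[Theorem 1.6]{He}. As the first restricts the level and the second is a preprint, we deduce our case from published results, by the method of \cite{ACC}.

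\begin{proof}[Proof of \textup{(ii)}]
The quasi-split group $U(2,2)$ attached to $K$ has Siegel Levi subgroup $\GL_2/K$ and becomes $\GL_4$ over $\Q_l$. The interior cohomology of the Levi, parabolically induced, is a subquotient of the boundary cohomology of $U(2,2)$ \cite[\S5.2]{Sch}. Let $\Pi'$ be the unramified representation at $\overline\lambda$ with the eigenvalues given by $\rhobar$. By the boundary exact sequence, a constituent $\Sigma$ of the representation induced from $\Pi\otimes\Pi'$ occurs in $H^*$ or $H^*_c$ for $U(2,2)$, with the Hecke eigenvalues induced from those of $\rhobar$.

By \cite[Theorem 4.3.1]{Sch}, the whole Hecke algebra of a tame level acts on mod $p$ completed cohomology with compact support through its action on finitely many spaces of holomorphic cusp forms of large weight. With Hochschild--Serre and Poincar\'e duality, this shows that $\Sigma$ occurs in the reduction of the $l$-component of a regular cuspidal automorphic representation with congruent eigenvalues. The latter has a Galois representation, compatible up to semisimplification with local Langlands at the split primes other than $p$ \cite{Sh,CH}.

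By Chebotarev's theorem its semisimplified reduction is $\rhobar(i)\oplus\rhobar^{\,c}(j)$, where $\rhobar^{\,c}$ is the conjugate of $\rhobar$ and the Tate twists are those for which $\rec(\Sigma)=\rec(\Pi)(i)\oplus\rec(\Pi')(j)$. Restrict to the Weil group at $\lambda$ and cancel the second summands, which agree by the definition of $\Pi'$.
\end{proof}

\section{Fermat equation with exponent $p$ and the Frey curve}

Suppose that $(a,b,c)$ contradicts Theorem \ref{main}, with $2\mid b$. Let $\rhobar_E$ be the mod $p$ representation of
$$E:Y^2=X(X-a^p)(X+b^p).$$
Here $c_4=16(a^{2p}+a^pb^p+b^{2p})$ and $\Delta=16(abc)^{2p}$. At every odd prime $E$ is semistable and $p$ divides the valuation of $\Delta$. Hence $\rhobar_E$ is unramified outside $2p$ and finite flat above $p$ \cite[\S4]{Se87}.

At $2$, the valuation $v_2(j)=8-2p\,v_2(b)$ is negative and prime to $p$, and $-c_6$ is $-a$ times a square. So $E$ is locally the twist by $-a$ of a Tate curve, and the image of inertia at $2$ contains an element of order $p$.

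\begin{lemma}\label{irr}
The image of $\rhobar_E$ contains $\SL_2(\F_p)$.
\end{lemma}

\begin{proof}
Otherwise $\rhobar_E$ is reducible, since its image has order divisible by $p$ \cite[Proposition 15]{Se72}. For one of its two diagonal characters $\theta$, the square $\theta^2$ is trivial on the decomposition group at $2$, and it is unramified outside $p$. Let $\mathfrak p\mid p$ have ramification index $e_{\mathfrak p}$ and residue degree $f_{\mathfrak p}$. On inertia at $\mathfrak p$, the character $\theta$ is the $k_{\mathfrak p}$-th power of the fundamental character of level one, with $0\le k_{\mathfrak p}\le e_{\mathfrak p}$ \cite[Corollaire 3.4.4]{Ra}. Artin reciprocity for the element $2$ gives $4^k\equiv1\pmod p$, where $k=\sum f_{\mathfrak p}k_{\mathfrak p}\le2$. Thus $k=0$, so $\theta^2$ is everywhere unramified and therefore trivial. A quadratic twist of $E$ or of an isogenous curve now has a $K$-point of order $p$. Over a quadratic field this forces $p\le13$, by Kamienny's theorem \cite{Ka}.
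\end{proof}

Let $\ell\in\{3,5,7\}$ be inert in $K$. At $\ell$ the curve $E$ has either multiplicative reduction, or good reduction with full $2$-torsion. By Hasse's bound, $\Tr\rhobar_E(\Frob_\ell)$ is the reduction of an element of
\begin{equation}\label{traces}
\cA_\ell=\{\pm2,\pm6,\dots,\pm2\ell\}\cup\{\pm(\ell^2+1)\}.
\end{equation}
Put $\Gamma=\Gamma_0(2)\cap\SL_2(\cO_K)$ and $W=\mat0{-1}20$.

\begin{proposition}\label{symbol}
There are signs $\ep,\eta,w$ and a non-zero map $\phi:\mathbb P^1(K)\to\overline\F_p$ with $\phi(\infty)=\phi(0)=0$ such that
\begin{gather}
\phi(g\zeta)-\phi(g\infty)=\begin{cases}\phi(\zeta),&g\in\Gamma,\\ w\phi(\zeta),&g\in W\Gamma,\end{cases}\label{cocycle}\\
\phi(-\zeta)=\ep\phi(\zeta),\qquad\phi(-\overline\zeta)=\eta\phi(\zeta),\label{signs}\\
\sum_{j\in\cO_K/2}\phi(\zeta+j/2)=-w\phi(2\zeta).\label{U}
\end{gather}
If $\ep=-1$, then for each inert $\ell\in\{3,5,7\}$ there is $a_\ell\in\cA_\ell$ with
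\begin{equation}\label{T}
a_\ell\phi(\zeta)=\phi(\ell\zeta)+\sum_{j\in\cO_K/\ell}\phi\Big(\frac{\zeta+j}\ell\Big).
\end{equation}
\end{proposition}

\begin{proof}
As $\SL_2(\F_p)$ is perfect, Lemma \ref{irr} remains true over the ray class field modulo $8p$. Chebotarev's theorem therefore provides a split prime element $\lambda\nmid abc$ with
$$\lambda\equiv-a\pmod8,\qquad\lambda\equiv2\pmod p,\qquad\Tr\rhobar_E(\Frob_\lambda)=0.$$
Its norm $l$ is $4$ modulo $p$. The twist of $E$ by $\lambda$ is a Tate curve at $2$. Its representation $\rhobar=\rhobar_E\otimes\psi$, with $\psi$ quadratic, has Serre conductor $2\lambda^2$ and satisfies the hypotheses of Conjecture \ref{serre}. Since $p\nmid l^2-1$, pulling back to deeper level at $\lambda$ is injective, so $H(2)[\rhobar]\ne0$.

Let $\Pi$ be an irreducible subrepresentation of this space. By Theorem \ref{lg}(ii), it is a constituent of the twist by $\psi$ of an unramified principal series whose parameters have ratio $-1$. That series is irreducible because $-1\ne l^{\pm1}$ in $\F_p$ \cite{V96}. So $\GL_2(\cO_\lambda)$ acts through $\psi\circ\det$ on some non-zero vector of $\Pi$.

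This group permutes the connected components transitively. Hence the vector restricts to a non-zero $\Gamma$-invariant class on the identity component. Classes in $H^1_c$ are invariant homomorphisms on the degree zero divisors of $\mathbb P^1(K)$ (compare \cite[Proposition 4.2]{AS}). Evaluating ours on $(\zeta)-(\infty)$ gives a map $\Phi$ satisfying \eqref{cocycle} for $g\in\Gamma$. Its Hecke eigenvalues are the traces of $\rhobar_E$ up to sign, which gives \eqref{T}.

The operator $U_2+W$ is $W$ followed by the trace to level one. It kills $H(2)[\rhobar]$ by Theorem \ref{lg}(i), so it kills $\Phi$ and $\Phi|W$. Split $\Phi$ into eigenvectors for the commuting involutions $\zeta\mapsto-\zeta$, $\zeta\mapsto-\overline\zeta$ and $W$. Each component satisfies \eqref{cocycle}--\eqref{T}.

It remains to arrange $\phi(0)=0$, which is automatic unless $(\ep,\eta,w)=(1,1,-1)$. The indicator function $\phi_0$ of the orbit $\Gamma0$ satisfies \eqref{cocycle}--\eqref{U} with these signs. It is Eisenstein, so some component $\Phi'$ is not a multiple of it. Take $\phi=\Phi'-\Phi'(0)\phi_0$.
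\end{proof}

The rest of the paper shows, by elementary means, that no such $\phi$ exists.

\section{Modular symbols of level two}

For odd $B$ put $\beta_B=(B+\sqrt{-d})/2$, of norm $M_B=(B^2+d)/4$. For coprime integers $A$ and $n\ne0$, define the \emph{symbol of denominator $n$}
$$[A,B]_n=\phi(k\beta_B/n),\qquad kA\equiv1\pmod n.$$
It depends only on $A$ modulo $n$ and $B$ modulo $2n$. By \eqref{signs}, changing the sign of $A$ or $n$ multiplies it by $\ep$, and changing the sign of $B$ multiplies it by $\eta$. We use these facts without comment.

Let $(\nu,w_n)$ be $(1,1)$ for even $n$ and $(2,w)$ for odd $n$. If $\alpha,\alpha'\in\cO_K$ satisfy $\nu\alpha\alpha'\equiv-1\pmod n$, apply \eqref{cocycle} to the matrix $\mat{\nu\alpha}{*}{\nu n}{-\nu\alpha'}$ of determinant $\nu$. This gives
\begin{equation}\label{F}
\phi\Big(\frac{\alpha+\xi}n\Big)=\phi\Big(\frac\alpha n\Big)+w_n\,\phi\Big(\frac{\alpha'-1/(\nu\xi)}n\Big).
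\end{equation}
Suppose $M_B$ is prime to $n$ and $AC\equiv\nu M_B\pmod n$. Taking $\alpha\equiv\beta_B/A$, $\alpha'\equiv\beta_{-B}/C$ and $\xi=\infty,1,\frac12$, we get
\begin{align}
[C,B]_n&=-\eta w_n[A,B]_n,\label{two}\\
[A,B+2A]_n&=[A,B]_n+\eta[C,B+2C]_n&&(n\text{ even}),\label{three}\\
[A,B]_n^+:=\phi\Big(\frac{\alpha+1/2}n\Big)&=[A,B]_n+w\eta[C,B+2C]_n&&(n\text{ odd}).\label{half}
\end{align}
Moreover \eqref{signs} gives
\begin{equation}\label{four}
[A,B]_n^+=\eta[A,-B-2A]_n^+.
\end{equation}

Different denominators are linked by a reciprocity law. For coprime non-zero integers $n,m$, put
$$\langle n,m\rangle_B=[m,B]_n-\ep[n,B]_m.$$

\begin{lemma}\label{recip}
If $2M_B\mid nn'+mm'$, then $\langle n,m\rangle_B=-\langle n',m'\rangle_B$. If $n,n'$ are even and $2M_B\mid nn'+2mm'$, or if $m,m'$ are even and $2M_B\mid2nn'+mm'$, then $\langle n,m\rangle_B=-w\langle n',m'\rangle_B$.
\end{lemma}

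\begin{proof}
Write $\beta=\beta_B$, choose integers with $km-jn=1$, and put $R=\mat{k\beta}{j\beta}nm$. Then $\langle n,m\rangle_B=\phi(R\infty)-\phi(R0)$. Define $R'$ likewise. The matrix
$$R'\begin{pmatrix}0&-1\\\nu&0\end{pmatrix}R^{-1}=\begin{pmatrix}k'n+\nu j'm&-(kk'+\nu jj')\beta\\(nn'+\nu mm')/\beta&-kn'-\nu jm'\end{pmatrix}$$
sends $R\infty,R0$ to $R'0,R'\infty$. It lies in $\Gamma$ in the first case ($\nu=1$) and in $W\Gamma$ in the second ($\nu=2$). The third case follows from the second, since $\langle m,n\rangle_B=-\ep\langle n,m\rangle_B$.
\end{proof}

We refer to an instance of this lemma as $(n,m;n',m')_B$. The parities show which case applies.

\begin{lemma}\label{gen}
We have $d\ne3,11$. For $d=19,43,67,163$, some symbol is non-zero whose denominator lies in, respectively,
$$\{4\},\qquad\{3,4,6\},\qquad\{3,4,6,8\},\qquad\{3,4,5,6,8,10\}.$$
\end{lemma}

\begin{proof}
Put $N=\lfloor\sqrt{d/3}\rfloor$, which equals $1,1,2,3,4,7$ for our six fields. All primes up to $N$ are inert. Call $(k\beta_B/n)-(\infty)$, with $\gcd(k,n)=1$, a path of denominator $n$. We claim that the paths of denominator at most $N$ generate the degree zero divisors as an $\SL_2(\cO_K)$-module.

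Let $\zeta\in K$ have coefficient $\tau\in\Q$ on $\beta_1$ in the basis $1,\beta_1$. Dirichlet's theorem gives coprime $k,n$ with $1\le n\le N$ and $|n\tau-k|<\sqrt{3/d}$. Some $\alpha\in k\beta_1+\Z$ then has $|n\zeta-\alpha|^2<\frac14+\frac34$. As $\alpha$ is prime to $n$, there is $\gamma\in\SL_2(\cO_K)$ with bottom row $(n,-\alpha)$. The denominator of $\gamma\zeta$ has smaller norm than that of $\zeta$, and
$$(\zeta)-(\infty)=\gamma^{-1}\big((\gamma\zeta)-(\infty)\big)+(\alpha/n)-(\infty).$$
The claim follows by induction.

For $d=163$ we can omit $n=7$. By symmetry, consider only $[A,B]_7$ with $0<B\le7$ and $A\in\{3,5,6\}$. The prime $M_B\in\{41,43,47,53\}$ equals $7n'+Am'$ for some $1\le n',m'\le6$. The matrix in the proof of Lemma \ref{recip}, with $\nu=1$, lies in $\SL_2(\cO_K)$. It expresses our path through paths of denominators $A,n',m'$.

The cosets $\Gamma\backslash\SL_2(\cO_K)$ are represented by the identity and the maps $\zeta\mapsto W((\zeta+j)/2)$. So on the translates of $(\alpha/n)-(\infty)$, the values of $\phi$ are $\phi(\alpha/n)$ and $w\phi((\alpha+nj)/2n)$. Up to sign, each is a symbol of denominator $n$ or $2n$, or is given by \eqref{half}. These symbols cannot all vanish. Those of denominator $1$ do vanish, and so do those of denominator $2$, since \eqref{three} gives $[1,1]_2=2\eta[1,1]_2$.

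It remains to discard the denominator $12$ when $d=163$. Suppose that the symbols with the listed denominators vanish. Lemma \ref{recip}, with
$$(n',m')=(6,5),\ (8,-5),\ (8,-1),\ (8,5),\ (10,1),\ (6,5),$$
kills $[1,B]_{12}$ for $B=1,3,5,7,9$ and $[5,9]_{12}$. Then \eqref{two} kills $[5,B]_{12}$ for $B=1,3,7$, and \eqref{three} at $(A,B)=(5,1)$ kills $[5,11]_{12}$. Finally \eqref{U} at $\beta_1/12$ and $\beta_5/12$ kills $[1,11]_{12}$ and $[5,5]_{12}$.
\end{proof}

For each remaining denominator, \eqref{two}--\eqref{four} force the shape shown in Table \ref{shape}. For example, when $n=6$ we have $M_1,M_3,M_5\equiv-1,1,-1$, and the relations read
\begin{gather*}
(\ep+\eta)[1,1]=(1+\eta)[1,3]=(\ep+\eta)[1,5]=0,\\
[1,3]=\ep(1-\eta)[1,1]=(1+\ep)[1,1]=(1-\eta)[1,5].
\end{gather*}

\begin{table}[ht]
\caption{Symbols for $B=1,3,5,\dots$. Denominators $3,4,6$ apply to $d\ge19$, denominator $8$ to $d\ge67$, and $5,10$ to $d=163$. For $d=43$, replace $0,q$ by $q,0$.}\label{shape}
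\small
$\begin{array}{|c|c|c|c|}\hline
&\text{I: }\eta=-1&\text{II: }\eta=\ep=1&\text{III: }\eta=1,\ \ep=-1\\\hline
{[1,B]_3}&0,0&t,t&t',t\\
{[1,B]_4}&0,0&0,0&0,q\\
{[1,B]_5}&s,(1+w)s,0&s,P,P&s,P,v\\
{[2,B]_5}&ws,-ws,0&-ws,r,Q&-ws,r,Q\\
{[1,B]_6}&u,2u,u&0,0,0&u,0,u'\\
{[1,B]_8}&0,0,y,y&0,x,0,x&0,x,x+y,y\\
{[3,B]_8}&2y,0,-y,y&0,-x,0,-x&0,-x,z,y\\
{[1,B]_{10}}&0,0,e,0,0&0,e,e,e,0&0,e',e,f,0\\
{[3,B]_{10}}&-e,0,e,0,-e&0,-e,-e,-e,0&e-f,-e',e,-f,e-e'\\\hline
w=1&(1-\ep)s=0&t=P=Q=r=0&t'=P=Q=0\\
w=-1&(1+\ep)s=0&2s=P+Q&t=r=v=0,\ 2s=P+Q\\
\ep=-1&u=y=e=0&&\\\hline
\end{array}$
\end{table}

In case III, relation \eqref{U} at $\beta_1/3$, $\beta_3/8$, $3\beta_3/5$ and $3\beta_5/5$ gives, for the fields to which these denominators apply,
\begin{equation}\label{Us}
\begin{aligned}
u+u'&=t+(1-2w)t',&z&=3x+y+wq,\\
e'+f&=ws-2wP-r,&-2e&=Q+wv+r+s.
\end{aligned}
\end{equation}
The third equation also holds in case II, with $e'=f=e$.

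Still in case III, the Hecke relation \eqref{T} becomes
\begin{equation}\label{hecke}
a_\ell[A,B]_n=L+\sum_{A',B'}[A',B']_{\ell n}.
\end{equation}
Here $A'$ runs over the lifts of $A$ to $(\Z/\ell n)^\times$, and $B'$ over the lifts of $B$ from $\Z/2n$ to $\Z/2\ell n$. The remainder is $L=\phi(\ell\zeta)$ if $\ell\mid n$. Otherwise $L=\phi(\ell\zeta)+\sum_{j=0}^{\ell-1}\phi(\zeta'+j/\ell)$, where $\zeta$ and $\zeta'$ are the points defining $[A,B]_n$ and $[\ell A,B]_n$. When $\ell=3$ these terms are found from \eqref{F} with $\xi=\pm\frac13$. For the symbol $q$ this gives $L=-4q$.

For $d=19,67,163$ put $h_B=[1,B]_{12}$ and $h=[5,5]_{12}$. Use \eqref{two}, then \eqref{three} at $(1,3)$ and $(5,1)$, then \eqref{U} at $\beta_1/12$ and $\beta_5/12$. We obtain
\begin{equation}\label{twelve}
\begin{aligned}
h_7&=h_5-h_3,&[5,11]_{12}&=h_3-h_1,\\
h_{11}&=h_3-3h_1-wu,&h&=3h_5-2h_3+wu'.
\end{aligned}
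\end{equation}
Hence \eqref{hecke} reads
\begin{equation}\label{Tq}
a_3q=-4q+w(u'-u)-4h_1+2h_3+4h_5.
\end{equation}
The instances $(12,1;n',m')_B$ of Lemma \ref{recip} give the following values, with $(n',m')$ in small print:
\begin{equation}\label{hs}
\begin{array}{r|lll}
d&h_1&h_3&h_5\\\hline
19&0\ {\scriptstyle(1,-2)}&0\ {\scriptstyle(1,2)}&0\ {\scriptstyle(2,-1)}\\
67&-t'\ {\scriptstyle(3,-2)}&t\ {\scriptstyle(3,2)}&wq\ {\scriptstyle(4,-1)}\\
163&w(u-s)\ {\scriptstyle(6,5)}&w(x-r)\ {\scriptstyle(8,-5)}&w(x+y)\ {\scriptstyle(8,-1)}
\end{array}
\end{equation}

\section{The proof of Theorem \ref{main}}

By Lemma \ref{gen}, $d\ge19$ and the parameters of Table \ref{shape} belonging to the listed denominators are not all zero. We determine the signs, write down the Hecke relations, and compare them with \eqref{traces}.

\begin{table}[ht]
\caption{Instances of Lemma \ref{recip}, with $[A]_n$ short for $[A,B]_n$. Where two are listed, a symbol of denominator $7$ has been eliminated between them.}\label{rels}
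\small
$\begin{array}{|r|cl|l|}\hline
19&&(4,1;4,-1)_3&(1+w\ep)[1]_4=0\\\hline
43&\text{(a)}&(4,1;6,-1)_1&[1]_4+w\ep[1]_6=0\\
&\text{(b)}&(4,1;4,3)_1&(1+w\ep)[1]_4=w\ep[1]_3\\
&\text{(c)}&(6,1;6,-1)_5&(1+w\ep)[1]_6=0\\\hline
67&\text{(a)}&(6,1;6,-1)_1&(1+w\ep)[1]_6=0\\
&\text{(b)}&(8,3;2,3)_1&[3]_8=(1+w)[1]_3\\
&\text{(c)}&(8,1;4,3)_3&[1]_8=w\ep([1]_3-[1]_4)\\
&\text{(d)}&(8,1;6,-1)_5&[1]_8+w\ep[1]_6=0\\
&\text{(e)}&(8,3;8,-3)_5&(1+w\ep)([3]_8-[1]_3)=0\\
&\text{(f)}&(8,1;8,-3)_7&[1]_8=w\ep([1]_3-[3]_8)\\\hline
163&\text{(a)}&(4,5;8,5)_1&[1]_5+w[2]_5=w\ep[3]_8\\
&\text{(b)}&(6,7;2,5)_1,\ (8,7;5,6)_1&[1]_5+w[2]_5=(1+\ep)[1]_6\\
&\text{(c)}&(8,1;10,3)_3&[1]_8+w[3]_{10}=w\ep[1]_3\\
&\text{(d)}&(4,7;4,5)_3,\ (10,7;10,-1)_3&(\ep+w)[1]_4-w[1]_5=[3]_{10}+w[1]_{10}\\
&\text{(e)}&(8,3;8,5)_5&(1+w\ep)[3]_8=[1]_3+w[2]_5\\
&\text{(f)}&(10,1;8,7)_5,\ (4,5;6,7)_5&\ep[1]_{10}+w[1]_8=[1]_4-[1]_5+w[1]_6\\
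&\text{(g)}&(10,1;10,-3)_5&[1]_{10}+w\ep[3]_{10}=w[1]_3\\
&\text{(h)}&(10,1;10,3)_7&[1]_{10}+w[3]_{10}=w\ep[1]_3\\\hline
\end{array}$
\end{table}

\medskip\noindent\textbf{(i) We are in case III and $w=1$.} Substitute Table \ref{shape} into Table \ref{rels}. For $d=19$ the assertion is immediate.

Let $d=43$. In case I, (a) gives $u=0$. In case II, (b) gives $t=0$. In case III with $w=-1$ we get $u=-q$, $t'=2q$ and $u'=0$, so \eqref{Us} gives $7q=0$.

Let $d=67$. In case I, (b) and (d) give $y=u=0$. In case II, (c) and (f) give $x=t=0$. In case III with $w=-1$, relations (a), (c), (e), (f) and \eqref{Us} give
$$u=0,\quad x=-q,\quad y=-4q,\quad z=t'=-8q,\quad u'=-24q.$$
Now (d) says $29q=0$, so $p=29$. But then \eqref{Tq} gives $a_3\equiv-16$, which no element of $\cA_3$ satisfies.

Let $d=163$. In case I we have $s=0$: use (a) if $\ep=-1$, (d) if $\ep=w=1$, and Table \ref{shape} otherwise. For $\ep=1$, relations (a), (b), (f) then give $y=u=e=0$. In case II, (d) and (f) give $e=P=0$. Then (h), (c), (e) give $t=x=Q=0$, and \eqref{Us} gives $r=s=0$.

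In case III with $w=-1$, put $\kappa=(P-Q)/4$. Relations (c)--(h) and \eqref{Us} give
\begin{gather*}
s=2z,\quad Q=2z-2\kappa,\quad t'=2f=-2e=4z-2\kappa,\quad e'=-x=5\kappa,\\
q=z+6\kappa,\quad y=2z+21\kappa,\quad u'=z+23\kappa,\quad u=11z-29\kappa.
\end{gather*}
The instances $(12,1;12,-1)_{11}$ and $(12,5;12,-5)_5$ say that $h_{11}=h+Q=0$. By \eqref{twelve} and \eqref{hs}, this means $38z-111\kappa=5z+83\kappa=0$. The determinant is the prime $3709$, so $p=3709$ and we may scale to $(z,\kappa)=(83,-5)$. Then \eqref{Tq} gives $53(a_3+4)\equiv555\pmod{3709}$, which is impossible for $|a_3|\le10$.

\medskip\noindent\textbf{(ii) The Hecke relations.} Now $(\ep,\eta,w)=(-1,1,1)$. So $[A,B]_n$ is odd in $A$ and even in $B$, and every instance $(n,A;n',m')_B$ of Lemma \ref{recip} reads
\begin{equation}\label{step}
[A,B]_n=-[n,B]_A-[m',B]_{n'}-[n',B]_{m'}.
\end{equation}

For $d=19$, the instances $(6,1;2,-1)_1$ and $(6,1;4,-1)_5$ give $u=0$ and $u'=q$. Then \eqref{Tq} gives $a_3\equiv-3$. This forces $p\le13$ and settles $d=19$.

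In the other fields $u'=t-u$, and Table \ref{rels} and \eqref{Us} give
\begin{align*}
d=43:\quad&u=q;\\
d=67:\quad&x=q-t,\quad y=2t-q-u,\quad z=3q-t-u;\\
d=163:\quad&e'=x+t,\quad e=x+y+u+v-t-q,\quad f=s-r-x-t,\\
&z=3x+y+q,\quad r=2(t+q-u-x-y)-s-3v.
\end{align*}
Thus the vector $(t,q)$, $(t,q,u)$ or $(t,q,u,x,y,s,v)$ is non-zero, respectively.

Table \ref{values} lists, up to \eqref{two}, the other symbols that we need. Each entry is one application of \eqref{step} to symbols already known. Recall that \eqref{two} makes $[A,B]_n$ vanish when $A^2\equiv\nu M_B\pmod n$. For example, when $d=163$ we have $2\cdot15\cdot5+8\cdot2=2M_{13}$, so
$$[8,13]_{15}=-[15,13]_8-[2,13]_5=[1,3]_8-[2,3]_5=x-r.$$

\begin{table}[p]
\caption{Values of $[A,B]_n$, each followed by the pair $(n',m')$ used in \eqref{step}.}\label{values}
\footnotesize
\begin{tabular}{|r|>{\raggedright\arraybackslash}p{0.88\textwidth}|}\hline
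$n$&$d=43$\\\hline
5&\V{2,1}{-q}{4,1}\V{2,3}{-t}{3,-2}\V{4,5}{q-t}{6,1}\\
8&\V{1,1}{0}{2,3}\V{1,3}{t}{3,2}\V{1,7}{t-q}{6,-1}\V{3,7}{t}{2,5}\\
9&\V{1,3}{t}{3,-1}\V{2,3}{0}{1,4}\V{4,9}{t-q}{3,2}\V{8,9}{q-t}{6,1}\\
10&\V{1,3}{t}{2,3}\V{1,5}{0}{4,-3}\\
12&\V{1,1}{0}{2,-1}\V{5,1}{q}{1,2}\V{1,7}{q}{4,-1}\V{5,7}{t}{3,2}\V{1,9}{q}{5,2}\\
21&\V{1,3}{0}{1,5}\V{2,3}{t}{1,-8}\V{4,3}{0}{1,-4}\V{10,3}{-t}{2,1}
\V{1,9}{t}{3,-1}\V{2,9}{0}{6,-1}\V{4,9}{0}{2,5}\V{8,9}{t}{3,-8}
\V{4,15}{t-q}{3,2}\V{8,15}{0}{6,1}\V{10,15}{t-2q}{4,5}
\V{2,21}{-q}{12,-5}\V{4,21}{-q}{5,8}\V{10,21}{0}{12,-1}\\\hline
$n$&$d=67$\\\hline
5&\V{4,1}{-u}{6,1}\V{4,3}{t-q}{3,2}\V{2,5}{-z}{3,8}\\
7&\V{4,1}{0}{3,-2}\V{6,1}{-u}{4,1}\\
9&\V{2,3}{-q}{4,1}\V{4,3}{t-2q}{3,-4}\V{2,9}{-y}{8,1}\V{4,9}{-u}{6,5}\\
10&\V{1,1}{0}{4,-3}\V{1,5}{q}{4,3}\V{1,9}{y-t}{8,-3}\\
14&\V{5,7}{q-t}{2,3}\\
18&\V{1,1}{0}{2,-1}\V{5,1}{0}{3,-4}\V{1,11}{u-q}{5,4}\V{5,11}{-z}{3,8}
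\V{1,13}{t+u-q}{6,5}\V{7,13}{-t}{5,4}\\
21&\V{2,3}{0}{1,-2}\V{4,3}{-q}{2,-1}\V{5,3}{t-2q}{3,-5}\V{8,3}{t}{4,-1}
\V{2,9}{-u}{4,-5}\V{4,9}{-y}{1,8}\V{10,9}{t-y}{4,-1}
\V{1,15}{u}{7,-1}\V{4,15}{0}{6,5}\V{8,15}{z}{5,-8}\V{10,15}{t-q}{3,2}
\V{2,21}{-t}{12,1}\V{8,21}{z+q-t-u}{14,-5}\V{10,21}{-q}{7,-4}\\\hline
$n$&$d=163$, where $h=t-u+x+3y+2r$ and $h_{11}=x-r+3s-4u$\\\hline
7&\V{2,1}{u-s}{5,6}\V{4,1}{f-e}{3,10}\V{2,5}{-h}{5,12}
\V{6,5}{u+v-t-q}{5,4}\V{10,7}{y+r-f}{8,5}\\
9&\V{2,3}{r}{5,-2}\V{4,3}{x+t-q}{10,-1}\V{2,9}{-h}{7,-2}\V{4,9}{y-s}{5,8}\\
11&\V{2,3}{x}{8,-1}\\
14&\V{1,7}{y}{8,-3}\V{1,13}{h_{11}}{12,-1}\\
15&\V{2,1}{0}{3,-4}\V{8,1}{u}{6,-1}\V{2,3}{-t}{3,-2}\V{4,3}{q}{6,-1}
\V{8,3}{2x-r}{5,-8}\V{4,5}{q+u-t}{6,1}\V{8,7}{y}{3,2}
\V{2,9}{-y}{8,1}\V{8,9}{y-t}{3,4}\V{2,11}{q-s}{5,-4}\V{8,11}{x+y}{10,-1}
\V{8,13}{x-r}{5,2}\V{4,15}{f-e}{7,-4}\V{8,15}{u-s}{7,-2}\V{14,15}{-h_{11}}{12,1}\\
18&\V{1,1}{s}{4,5}\V{7,1}{e-f}{3,4}\V{1,11}{x+y}{8,-1}\V{5,11}{q-s}{4,7}
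\V{1,13}{e}{10,-7}\V{5,13}{x+r+s-u}{12,-5}\\
21&\V{2,3}{-q}{4,1}\V{4,3}{-q-x}{3,-10}\V{8,3}{-x}{6,-5}
\V{2,9}{-t}{3,-2}\V{4,9}{0}{6,-1}\V{5,9}{h-2s}{7,-5}\V{8,9}{y}{1,10}
\V{4,15}{-v}{5,-4}\V{5,15}{q-x-t-v}{9,1}\V{8,15}{0}{5,-2}\V{10,15}{-e-f}{7,-10}
\V{4,21}{f-q-y-r}{7,2}\V{8,21}{3x+q}{14,1}\V{10,21}{r+s-x}{12,5}\\
24&\V{1,3}{q}{4,-5}\V{7,3}{t}{3,2}\V{1,13}{u-s}{7,-2}\V{7,13}{f-e-q}{4,5}
\V{1,19}{x}{11,-2}\V{7,19}{y-e-s}{8,5}\\\hline
\end{tabular}
\end{table}

We also need the remainders $L$ in \eqref{hecke}. For $\ell=3$, relations \eqref{F} and \eqref{half} give the following, the last four being used only for $d=163$:
$$\begin{array}{c|ccccccc}
\text{symbol}&t&u&q&x&s&r&v\\\hline
L&0&0&-4q&q&-r-v&2s+r+v&-2r
\end{array}$$
For $\ell=5,7$ we use only the symbol $t$. The function $F(\xi)=\phi((\beta_3+\xi)/3)$ on $\Q$ is even of period $3$, with $F(0)=t$ and $F(1)=0$. By \eqref{F},
$$F(\xi)+F\big(\tfrac1{2\xi}\big)=t,\qquad F(1+\xi)=F\big(1+\tfrac1{2\xi}\big).$$
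So $F$ equals $t$ at $\frac12,\frac14,\frac18$, and hence at $\frac35,\frac65,\frac37,\frac67,\frac97$. This gives $L=-6t$ for $\ell=5$ and $L=8t$ for $\ell=7$.

Adding up \eqref{hecke}, we find
\begin{align*}
d=43:\quad&a_3t=5t-3q,\quad a_3q=t,\quad a_7t=10t-12q;\\
d=67:\quad&a_3t=6t-2q-3u,\quad a_3q=3t-2u,\quad a_3u=3u-q,\\
&a_7t=2t-12q+20u.
\end{align*}
For $d=163$ the coefficients are as follows. The row for $y$ comes from the relation $a_3r=-t-4x-2y+2s+4r+v$ and the expression for $r$ above.
$$\begin{array}{c|rrrrrrr}
&t&q&u&x&y&s&v\\\hline
a_3t&5&-4&-1&5&5&-2&0\\
a_3q&-3&-8&-2&10&8&6&6\\
a_3u&-2&-5&4&4&4&2&3\\
a_3x&0&3&1&2&-1&-2&-1\\
a_3y&2&1&-1&3&5&-2&-2\\
a_3s&-3&-3&3&3&5&2&2\\
a_3v&0&-9&-3&7&5&4&7\\\hline
a_5t&0&5&-7&-5&-1&6&-1\\
a_7t&6&-14&8&0&-6&10&12
\end{array}$$

\medskip\noindent\textbf{(iii) The contradiction.} Modulo $p$, the integer $a_3$ is a root of the characteristic polynomial
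\begin{gather*}
\chi_{43}=X^2-5X+3,\qquad\chi_{67}=X^3-9X^2+22X-15,\qquad\chi_{163}=(X-6)G,\\
G=X^6-11X^5+10X^4+279X^3-1155X^2+1245X+250.
\end{gather*}
The values on $\cA_3$ are
$$\begin{array}{c|cccccc}
X&2&-2&6&-6&10&-10\\\hline
\chi_{43}&-3&17&9&3\cdot23&53&9\cdot17\\
\chi_{67}&1&-103&9&-3\cdot229&5\cdot61&-35\cdot61\\
G&32\cdot7&-4\cdot2129&22^2&104\cdot347&200\cdot881&100\cdot79\cdot227
\end{array}$$
Since $p\ge19$, only the cases in Table \ref{last} remain. In each of them the eigenspace is a line: either $p^2\nmid\chi_d(a_3)$, or $d=163$ and $a_3=6$ is a simple root modulo $p$. The table gives a generator and the resulting value of $a_5$ or $a_7$.

\begin{table}[ht]
\caption{The remaining cases.}\label{last}
\small
$\begin{array}{|r|r|r|l|l|}\hline
d&a_3&p&(t,q,\dots)&\text{modulo }p\\\hline
43&-6&23&(1,-4)&a_7\equiv12\\
&10&53&(1,16)&a_7\equiv30\\\hline
67&-2&103&(1,11,-39)&a_7\equiv17\\
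&-6&229&(1,-93,66)&a_7\equiv-81\\
&10&61&(1,3,17)&a_7\equiv1\\
&-10&61&(1,24,30)&a_7\equiv9\\\hline
163&6&\text{any}&(4,2,1,0,3,1,2)&a_5\equiv1\\
&-2&2129&(1,-67,-1010,983,276,-468,-877)&a_5\equiv-387\\
&-6&347&(1,142,-171,22,-170,131,-8)&a_5\equiv-15\\
&10&881&(1,362,-162,155,-113,-100,-3)&a_5\equiv-77\\
&-10&227&(1,107,-36,54,-110,12,111)&a_5\equiv-93\\
&-10&79&(1,-18,-36,-8,19,10,12)&a_7\equiv21\\\hline
\end{array}$
\end{table}

In no case is this value congruent to an element of $\cA_5=\pm\{2,6,10,26\}$ or $\cA_7=\pm\{2,6,10,14,50\}$, respectively. This contradicts Proposition \ref{symbol} and proves Theorem \ref{main}. \qed

\medskip\noindent\textbf{Remark.} There is an independent check on the arithmetic, which the proof does not use. One expects the symbols in step (ii) to be twisted base changes of classical newforms, so that $6-a_3$ is the square of a classical eigenvalue. Accordingly, substituting $X=6-Y^2$ in $\chi_{43}$, $\chi_{67}$ and $G$ gives $\pm g(Y)g(-Y)$, with $g$ equal to
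$$Y^2+Y-3,\qquad Y^3+Y^2-4Y-3,\qquad Y^6+Y^5-12Y^4-5Y^3+33Y^2+9Y-22.$$

\end{document}
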